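\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\Q{\mathbf{Q}}
\def\EQ{\mathbf{E}_{\mathbf{Q}}}
\def\dee{\mathrm{d}}
\def\one{\mathbf{1}}
\def\mix{\mathrm{mix}}
\def\sV{\mathsf{V}}
\def\sH{\mathsf{H}}
\def\sL{\mathsf{L}}

\title[Exponential mixing need not be uniform in diffusivity]{Exponential Mixing Need Not Be Uniform in Diffusivity:\\ Smooth Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth incompressible flow on $\T^2$ that mixes exponentially fast, with constants independent of the initial time, but does not mix exponentially fast uniformly in the diffusivity $\nu$. This gives a negative answer to a question of Cooperman, Iyer and Son \cite[Question 1.9]{CIS}. For a related flow on $\T^3$, the long-time decay rate of a fixed smooth scalar is $O(1/|\log\nu|)$ along a sequence $\nu\to0$. The proofs use the stochastic representation formula one Brownian path at a time, as Liss and Luan \cite{LL} do for shear flows. They identify a set of paths along which particles are returned repeatedly to a saddle point.
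\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a smooth, time-dependent, divergence-free velocity field on $\T^d=\R^d/(2\pi\Z)^d$. A passive scalar with diffusivity $\nu\ge 0$ evolves according to
\begin{equation}\label{eq:ADE}
\begin{cases}
\partial_t f+u\cdot\nabla f=\nu\Delta f,\\
f|_{t=0}=f_0.
\end{cases}
\end{equation}
We denote the solution operator from time $s$ to time $t$ by $S^\nu_{s,t}$. The spatial mean is conserved, so we measure mixing with the norm
\[
\|S\|_{\mix}=\sup\Big\{\|Sf\|_{H^{-1}}:\ \|f\|_{H^1}\le 1,\ \int f\,\dee x=0\Big\}.
\]
The field $u$ is \emph{exponentially mixing} if $\|S^0_{0,t}\|_{\mix}\le De^{-\gamma t}$ for some $D,\gamma>0$. The mixing is \emph{uniform in diffusivity} if, possibly with different $D$ and $\gamma$,
\begin{equation}\label{eq:uniform}
\|S^\nu_{0,t}\|_{\mix}\le De^{-\gamma t}\qquad\text{for all $t\ge0$ and all small $\nu$.}
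\end{equation}
This paper asks whether the first property implies the second.

The standard argument in favor is probabilistic. Let $W$ be a Brownian motion on a probability space $(\Omega,\mathcal F,\P)$, and let $\Phi^\nu_t$ be the volume-preserving flow of
\begin{equation}\label{eq:SDE}
\dee X_t=u(t,X_t)\,\dee t+\sqrt{2\nu}\,\dee W_t .
\end{equation}
If $\mathcal T^\nu_tf=f\circ(\Phi^\nu_t)^{-1}$, then $S^\nu_{0,t}=\E\,\mathcal T^\nu_t$. Equivalently,
\begin{equation}\label{eq:rep}
\int (S^\nu_{0,t}f)\,g\,\dee x=\E\int f\,(g\circ\Phi^\nu_t)\,\dee x .
\end{equation}
The noise in \eqref{eq:SDE} consists of small rigid translations, so one expects $\mathcal T^\nu_t$ to mix as well as $\mathcal T^0_t$ does. Cooperman, Iyer and Son \cite[Question 1.9]{CIS} asked whether exponential mixing of $u$ forces almost every realization of $\Phi^\nu$ to mix exponentially, at a controlled rate, for small $\nu$. The lack of a general route from $\nu=0$ to \eqref{eq:uniform} had been noted in \cite[Section 1.2]{BBPS}. In \cite[Section 1.5]{CIRS} the persistence of the mixing estimate is described as expected and open.

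Positive answers are known under additional hypotheses. Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS} proved \eqref{eq:uniform} for the stochastic Navier--Stokes equations, with a random prefactor whose moments are bounded uniformly in $\nu$. The same holds for random flows whose two-point motion satisfies Harris conditions \cite{CIS}. Most recently, Agresti, Cooperman and Flynn \cite{ACF} showed that contraction of $H^{-\delta}$ in expectation, a stronger property than exponential mixing, survives the addition of diffusion. For a general Lipschitz field that mixes exponentially from every initial time with fixed constants, the results of \cite{CZDE,FI} give $L^2$ decay at the rate $c|\log\nu|^{-2}$. Among algebraically mixing flows, shears with finitely many critical points of finite order keep their sharp rate when $\nu>0$. This was proved by Albritton and Beekie \cite{AB} and then, by stochastic methods, by Liss and Luan \cite{LL}.

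The closest negative result is due to Cooperman, Iyer, Rowan and Son \cite{CIRS}. They construct exponentially mixing fields that do not enhance dissipation. Their fields depend on $\nu$ and oscillate on the length scale $\nu$, so they leave open the case of a single regular field. In one-dimensional dynamics, it is known that small noise can trap orbits of a piecewise expanding map near a periodic turning point and so change its statistics \cite{BY,BK}. That effect occurs at the singularities of the map.

We show that a similar trapping can occur in a $C^\infty$ incompressible flow, and that the question of \cite{CIS} has a negative answer.

\subsection{Statement of results}\label{sec:results}

In Section~\ref{sec:lemmas} we define an explicit family $\{u_a\}_{a\in\mathcal A}$ of divergence-free fields on $[0,\infty)\times\T^2$. Each alternates between two shears and a cellular flow. The fields do not depend on $\nu$, and all their space-time derivatives are bounded uniformly in $a$. The parameter space $\mathcal A$ carries a probability measure $\Q$ under which the restrictions of $u_a$ to the intervals $[n,n+1)$ are independent and identically distributed. Throughout, $\P$ and $\E$ refer only to the Brownian motion.

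\begin{theorem}\label{thm:main}
There are constants $C,c,\nu_0>0$ for which the fields $u_a$ have the following properties.
\begin{enumerate}
\item[(a)] There is $D\in L^2(\Q)$ such that $\|S^0_{0,t}\|_{\mix}\le D(a)e^{-t}$ for all $t\ge0$. Moreover, there is $a_*\in\mathcal A$ such that $u_{a_*}$ satisfies
\begin{equation}\label{eq:homog}
\|S^0_{s,t}\|_{\mix}\le Ce^{-(t-s)}\qquad\forall\,t\ge s\ge0 .
\end{equation}
\item[(b)] For every $a\in\mathcal A$, $\nu\in(0,\nu_0]$, and integer $0\le n\le c|\log\nu|^2$,
\begin{equation}\label{eq:lower}
\|S^\nu_{0,n}\|_{\mix}\ge\nu^3 .
\end{equation}
In particular, $\sup_{0<\nu\le\nu_0}\|S^\nu_{0,n}\|_{\mix}\ge e^{-C\sqrt n}$ for all large $n$.
\item[(c)] For every $a\in\mathcal A$, $\nu\in(0,\nu_0]$, and integer $n\ge0$,
\begin{equation}\label{eq:pathlower}
\P\big(\|\mathcal T^\nu_n\|_{\mix}\ge\nu^3\big)\ge c\,e^{-Cn/|\log\nu|}.
\end{equation}
\end{enumerate}
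\end{theorem}

\begin{remark}
By (b), the estimate \eqref{eq:uniform} fails for every $\gamma>0$, even if $D$ is allowed to be a power of $1/\nu$. Part (c) treats the pathwise formulation in \cite{CIS,CIRS}. Suppose that $\|\mathcal T^\nu_n\|_{\mix}\le D_\nu e^{-\gamma n}$ almost surely, with $\gamma>0$ fixed and $D_\nu$ random. Taking $n=\lceil(M+3)|\log\nu|/\gamma\rceil$ in \eqref{eq:pathlower} gives
\[
\liminf_{\nu\to0}\P(D_\nu\ge\nu^{-M})>0\qquad\text{for every }M>0 .
\]
Thus $D_\nu$ is not even bounded in probability. Letting $n\to\infty$ instead shows that $\E D_\nu^q=\infty$ whenever $q\gamma|\log\nu|>C$. We make no claim about the almost sure rate when no control at all is required of $D_\nu$.
\end{remark}

Theorem~\ref{thm:main} leaves room for solutions of \eqref{eq:ADE} to decay at a $\nu$-independent rate after a long transient. Our second result shows that this too can fail. For $\xi\in[1,2]$ we add to $u_a$ a third component of amplitude $\xi$ that is independent of $x_3$. This gives a field $u_{a,\xi}$ on $\T^3$ with the same regularity. Let $f^\nu$ solve \eqref{eq:ADE} for this field with $f_0=\cos x_3$, and define the decay rate
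\[
\lambda_a(\nu,\xi)=\liminf_{n\to\infty}\Big(-\frac1n\log\|f^\nu(n)\|_{H^{-1}}\Big)\ge0 .
\]

\begin{theorem}\label{thm:main2}
The fields $u_{a,\xi}$ satisfy part (a) of Theorem~\ref{thm:main}, with $D$, $a_*$, and $C$ independent of $\xi\in[1,2]$. There are $C,\nu_0>0$ such that for every $a\in\mathcal A$ and $\nu\in(0,\nu_0]$,
\begin{equation}\label{eq:average}
\int_1^2\lambda_a(\nu,\xi)\,\dee\xi\le\frac{C}{|\log\nu|}.
\end{equation}
Consequently, for almost every $\xi$, the field $u_{a_*,\xi}$ satisfies \eqref{eq:homog} and yet
\begin{equation}\label{eq:rate}
\liminf_{\nu\to0}\,|\log\nu|\,\lambda_{a_*}(\nu,\xi)<\infty .
\end{equation}
\end{theorem}

\begin{remark}
For these fields there is no $\gamma>0$ such that $\|f^\nu(t)\|_{H^{-1}}\le D_\nu e^{-\gamma t}$ for all small $\nu$, whatever the finite constants $D_\nu$. The same is then true in $L^2$. Hence a logarithmic loss in the decay rates of \cite{CZDE,FI} cannot be avoided, even for smooth fields.
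\end{remark}

\begin{remark}
The length scale $\ell(t)=\|f^\nu(t)\|_{L^2}/\|\nabla f^\nu(t)\|_{L^2}$ satisfies $\frac{\dee}{\dee t}\log\|f^\nu\|_{L^2}=-\nu\ell^{-2}$. Along a sequence $\nu\to0$, \eqref{eq:rate} therefore gives
\[
\liminf_{n\to\infty}\frac1n\int_0^n\ell(t)^{-2}\,\dee t\le\frac{C_\xi}{\nu|\log\nu|}.
\]
In this averaged sense the scalar is much coarser than the Batchelor scale $\sqrt\nu$.
\end{remark}

\subsection{Discussion of the proof}\label{sec:ideas}

Our argument, like that of \cite{LL}, is pathwise. One fixes a Brownian path in a suitable event, determines the geometry of $\Phi^\nu_t$ for that path, and only then averages in \eqref{eq:rep}. For a shear flow, the paths that spoil the inviscid geometry are rare enough to be discarded. We build a flow for which the cost of such paths, per unit time, tends to zero with $\nu$.

Near the origin, the cellular flow acts as the saddle $(x_1,x_2)\mapsto(Ax_1,x_2/A)$ and the shears vanish. Near a point $(y_*,0)$ on the positive unstable axis, the two shears together act as
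\begin{equation}\label{eq:turn}
(x_1,x_2)\mapsto(-x_2,\,x_1+x_2).
\end{equation}
They carry an arc of the unstable axis onto the positive stable axis, which creates a flat homoclinic tangency. As in the classical theory of tangencies \cite{GS}, the side on which orbits return is decisive. A particle that came in along the positive stable axis reaches the arc with $x_2>0$. By \eqref{eq:turn} it lands to the left of the stable axis, so it leaves along the negative unstable axis and misses the arc. When $\nu=0$, a particle therefore makes at most two consecutive turns.

Now let $\nu>0$ and choose $t_\nu$ with $A^{-t_\nu}\approx\sqrt\nu$. A particle that spends time $t_\nu$ near the saddle reaches the arc with $x_2\lesssim\sqrt\nu$. With probability bounded below, the noise then pushes it across the stable axis and sets up another passage of length $t_\nu$. Staying in this loop until time $n$ has probability at least $ce^{-Cn/t_\nu}$. This is Lemma~\ref{lem:trap}, from which (b) and (c) follow quickly.

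Most of the work goes into proving that the flow mixes when $\nu=0$. Away from the loop we use random shears of large amplitude, in the spirit of Pierrehumbert \cite{Pi}. Their random parts must be switched off smoothly, so at some points they are arbitrarily small and could imitate diffusion. We prevent this by giving them a fixed sign. The sign condition and a sublevel set estimate, two ingredients also used in the key lemma of \cite{LL}, yield a Lyapunov function for a single particle. Mixing is then deduced from the two-point motion, following \cite{DKK,BCZG}. In place of a Harris theorem we use an $L^2$ estimate, which rests on a splitting of frequency space familiar from the Margulis--Gabber--Galil expanders \cite{GG}. The Lov\'asz local lemma provides the parameter $a_*$.

For Theorem~\ref{thm:main2}, formula \eqref{eq:rep} expresses a Fourier coefficient of the solution as an oscillatory integral with a random phase, as in \cite{LL}. Here we need a lower bound. The phase is nonnegative and vanishes on trapped paths, so cancellation can be excluded by taking $\xi$ complex. This is Herman's subharmonicity method \cite{He}.

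Our fields are neither time-periodic nor real analytic. We do not know whether either assumption would restore \eqref{eq:uniform} for smooth flows.

\section{Key stochastic lemmas}\label{sec:lemmas}

This section defines the velocity field and proves four lemmas. The first three concern the random parameter $a$ when $\nu=0$. The last concerns the Brownian motion.

We identify $\T$ with $[-\pi,\pi)$, so that $|y|$ is the distance from $y$ to $0$. Integrals over tori are taken with respect to normalized Lebesgue measure. The construction depends on numbers $N\ge2\pi$, $A\ge16$, and $0<r\le1/10$, which will be fixed in Section~\ref{sec:proof1}. The notation $\lesssim$ always refers to an absolute constant, and $C_A$ denotes a constant that depends only on $A$.

Let $\alpha$ be uniform on $[0,2\pi]$, let $\zeta$ be independent of $\alpha$ and uniform on the closed unit disc, and set
\[
\phi(y)=\alpha+N(1+\zeta_1\cos y+\zeta_2\sin y).
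\]
Then $0\le\phi\le3N$. For each $y$, the variable $\phi(y)$ has density at most $1/N$ on $\R$ and is uniform modulo $2\pi$. Let $y_*=7r/2$ and define
\[
I_0=(-r,r),\qquad I_1=(3r,4r),\qquad J_0=[-\tfrac r2,\tfrac r2],\qquad J_1=[y_*-\tfrac r4,y_*+\tfrac r4],
\]
and $I=I_0\cup I_1$. Fix a smooth function $\chi:\T\to[0,1]$ with
\[
\chi=0\text{ on }J_0\cup J_1,\qquad \chi\le\frac r{3N}\text{ on }I,\qquad \chi\ge\frac r{3N}\text{ off }I,\qquad \chi(y)=1\text{ for }|y|\ge5r,
\]
and write $\eta=\chi\phi$. The sign condition mentioned in the introduction is
\begin{equation}\label{eq:sign}
0\le\eta(y)\le r\qquad\forall\,y\in I .
\end{equation}
Fix a smooth $h:\T\to\R$ that vanishes on $I_0$ and for $|y|\ge5r$, and satisfies $h(y)=y$ on $I_1$. Independently of $N,A,r$, fix a smooth $\psi:\T\to\R$ with $\psi(y)=y$ on $[-1,1]$ and a nonnegative $\beta\in C_c^\infty((0,1/4))$ with $\int\beta=1$. The cellular flow is
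\[
v(x_1,x_2)=\big(\psi(x_1)\psi'(x_2),\,-\psi'(x_1)\psi(x_2)\big).
\]

Let $\eta_n^0,\eta_n^1,\eta_n^2$, $n\ge0$, be independent copies of $\eta$. We write $a_n$ for the three pairs $(\alpha,\zeta)$ used at step $n$, and $a=(a_n)_{n\ge0}$. The space $\mathcal A$ of all such sequences is compact in the product topology, and $\Q$ is the law of $a$. For $0\le\tau<1$ we define
\begin{equation}\label{eq:u}
\begin{aligned}
u_{a,\xi}(n+\tau,x)={}&\beta(\tau)\,\big(0,0,\xi\eta_n^0(x_1)\big)+\beta(\tau-\tfrac14)\,\big(0,h(x_1)+\eta^1_n(x_1),0\big)\\
&-\beta(\tau-\tfrac12)\,\big(h(x_2)+\eta^2_n(x_2),0,0\big)+\beta(\tau-\tfrac34)\,(\log A)\big(v(x_1,x_2),0\big).
\end{aligned}
\end{equation}
The planar field $u_a$ consists of the first two components. Its flow map over $[n,n+1]$ is $\sL\circ\sH\circ\sV$, where
\[
\sV x=\big(x_1,\,x_2+h(x_1)+\eta_n^1(x_1)\big),\qquad \sH x=\big(x_1-h(x_2)-\eta_n^2(x_2),\,x_2\big),
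\]
and $\sL$ is the flow of $v$ at time $\log A$. The map $\sL$ is bi-Lipschitz and preserves both coordinate axes. Hence
\begin{equation}\label{eq:L}
|(\sL x)_i|\ge |x_i|/C_A\ \text{ for all }x,\qquad \sL x=(Ax_1,x_2/A)\ \text{ if }|x_1|\le1/A,\ |x_2|\le1 .
\end{equation}

Let $w(y)=(r/|y|)^{1/4}$. The first lemma says that a random displacement, whatever its size, cannot concentrate a particle near a given point.

\begin{lemma}\label{lem:sublevel}
Let $y,z\in\T$ and $k\in\{1,2,3\}$. Then
\[
\EQ\,w(z\pm\eta(y))^k\lesssim w(z)^k,\qquad\text{and}\qquad \EQ\,w(z\pm\eta(y))^k\lesssim1\quad\text{if }y\notin I .
\]
\end{lemma}

\begin{proof}
Let $\delta=N\chi(y)$, which we may assume is positive, and let $\bar\delta=\min(\delta,1)$. The variable $\eta(y)$ takes values in $[0,3\delta]$ and has density at most $1/\delta$. Modulo $2\pi$, its density with respect to length is at most $1/\delta+1/2\le2/\bar\delta$. Therefore
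\begin{equation}\label{eq:sublevel}
\EQ|z\pm\eta(y)|^{-k/4}\le\bar\delta^{-k/4}+\frac2{\bar\delta}\int_{-\bar\delta}^{\bar\delta}|s|^{-k/4}\,\dee s\lesssim\bar\delta^{-k/4}.
\end{equation}
If $y\notin I$, then $\bar\delta\ge r/3$, which gives the second bound. If $|z|<6\delta$, then $\bar\delta\ge|z|/6$ and \eqref{eq:sublevel} gives the first bound. If $|z|\ge6\delta$, the first bound holds because $|z\pm\eta(y)|\ge|z|/2$.
\end{proof}

Let $PF(x)=\EQ F(\sL\sH\sV x)$ be the transition operator for one particle. For $j\in\{1,2,5\}$ define $U_j:\T^2\to(0,\infty]$ by
\[
U_j(x)=w(x_1)+\one_{\{0<x_1<jr\}}\Big(w(x_1)^2w(x_2)+\one_{\{x_2<0\}}w(x_1)^3w(x_2)^2\Big),
\]
and set $U=U_5$. The three terms account for particles that can make zero, one, or two further turns.

\begin{lemma}\label{lem:lyap}
Let $\theta\in(0,1)$. If $A$ is large depending on $\theta$, and $r$ is small depending on $\theta$ and $A$, then for every $N\ge2\pi$,
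\[
PU\le\theta(1+U)\qquad\text{and}\qquad\int U\,\dee x\le\theta .
\]
\end{lemma}

\begin{proof}
Since $\int w^k\lesssim r^{k/4}$ for $k\le3$, we have $\int U\lesssim r^{1/4}$. This proves the second claim. For the first, fix $x$ with $U(x)<\infty$ and let $y=\sV x$ and $z=\sH y$. We work backward through the three maps.

\textbf{Step 1}: We show that
\begin{equation}\label{eq:step1}
\EQ[U(\sL z)\mid y]\le A^{-1/4}\,\EQ[U_1(z)\mid y]+C_Ar^{1/4}.
\end{equation}
Note that $z_2=y_2$. If $|y_2|\ge5r$, then $z_1$ is conditionally uniform and $w(z_2)\le1$. By \eqref{eq:L}, the left side of \eqref{eq:step1} is at most $C_A\int(w+w^2+w^3)\le C_Ar^{1/4}$.

Suppose that $|y_2|<5r$. If $|z_1|>1/A$, then $|(\sL z)_1|\ge1/(AC_A)>5r$ for small $r$, and so $U(\sL z)=w((\sL z)_1)\le C_Ar^{1/4}$. Otherwise $\sL z=(Az_1,z_2/A)$. This map multiplies $w(z_1)^{k+1}w(z_2)^k$ by $A^{-1/4}$ and preserves signs. Moreover, $0<Az_1<5r$ implies $0<z_1<r$. Thus $U(\sL z)\le A^{-1/4}U_1(z)$, and \eqref{eq:step1} follows.

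\textbf{Step 2}: We show that $\EQ[U_1(z)\mid y]\lesssim1+G_0(y)+G_1(y)$, where
\[
G_0(y)=\one_{\{y_2\in I_0\}}U_2(y_1,y_2),\qquad G_1(y)=\one_{\{y_2\in I_1\}}U_2(y_1-y_2,y_2).
\]
If $y_2\notin I$, then $w(z_2)\le1$, and the second bound in Lemma~\ref{lem:sublevel} gives $\EQ[U_1(z)\mid y]\lesssim1$. If $y_2\in I$, then by \eqref{eq:sign} the event $0<z_1<r$ can occur only when $0<y_1-h(y_2)<2r$. The first bound in Lemma~\ref{lem:sublevel} then gives
\[
\EQ[U_1(z)\mid y]\lesssim U_2(y_1-h(y_2),y_2)=G_0(y)+G_1(y).
\]

\textbf{Step 3}: We show that $\EQ[G_0(y)+G_1(y)]\lesssim1+U(x)$. Here $y_1=x_1$, and we write $\eta$ for $\eta_n^1(x_1)$.

\textit{Case 1}: $x_1\notin I$. Then $w(x_1)\le1$. Also, $y_2>0$ and $w(y_2)\le1$ when $y_2\in I_1$. Hence
\[
G_0(y)\le1+w(y_2)+w(y_2)^2,\qquad G_1(y)\le w(x_1-y_2)+w(x_1-y_2)^2 .
\]
Both expectations are $\lesssim1$ by the second bound in Lemma~\ref{lem:sublevel}.

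\textit{Case 2}: $x_1\in I_0$. Then $y_2=x_2+\eta$. If $y_2\in I_1$, then $-5r<x_1-y_2<-2r$, so $G_1(y)\le1$. If $y_2\in I_0$ is negative, then $x_2<0$ by \eqref{eq:sign}. Therefore
\[
G_0(y)\le w(x_1)+\one_{\{0<x_1<2r\}}\Big(w(x_1)^2w(y_2)+\one_{\{x_2<0\}}w(x_1)^3w(y_2)^2\Big),
\]
and the first bound in Lemma~\ref{lem:sublevel} gives $\EQ G_0(y)\lesssim U(x)$.

\textit{Case 3}: $x_1\in I_1$. Then $y_2=x_1+q$ with $q=x_2+\eta$. Since $x_1>2r$, we have $G_0(y)\le1$. By \eqref{eq:sign}, $-2r<q<0$ implies $x_2<0$. Hence
\[
G_1(y)=\one_{\{y_2\in I_1\}}U_2(-q,y_2)\le w(q)+\one_{\{x_2<0\}}w(q)^2 .
\]
Lemma~\ref{lem:sublevel} gives $\EQ G_1(y)\lesssim w(x_2)+\one_{\{x_2<0\}}w(x_2)^2$. This is $\lesssim U(x)$, because $0<x_1<5r$ and $w(x_1)\ge4^{-1/4}$.

The three steps give $PU\lesssim A^{-1/4}(1+U)+C_Ar^{1/4}$, which proves the lemma.
\end{proof}

We turn to pairs of particles. On $L^2(\T^2\times\T^2)$ define
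\[
KF(x,x')=\EQ F(\sL\sH\sV x,\sL\sH\sV x'),\qquad \Pi F=\iint F\,\dee x\,\dee x' .
\]
Since the maps preserve area, $K$ is a contraction and $K\Pi=\Pi K=\Pi$. Let
\[
B=\{(x,x'):\min(|x_1|,|x_1'|)<5r\},\qquad m_\kappa(x,x')=\EQ\, e^{i\kappa(\eta(x_1)-\eta(x_1'))}\quad(\kappa\in\R).
\]
The next lemma shows that, outside $B$, a single step almost equilibrates the pair.

\begin{lemma}\label{lem:gap}
For every real $\kappa$ with $|\kappa|\ge1$,
\[
\|\one_{B^c}K-\Pi\|_{L^2\to L^2}+\|m_\kappa\|_{L^2}\lesssim N^{-1/2}+r^{1/2}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1}: The law of $\zeta$ is rotation invariant. Hence
\[
\EQ\,e^{i\kappa(\phi(y)-\phi(y'))}=\mu_\kappa(y-y'),\qquad\text{where}\quad \mu_\kappa(s)=\EQ\,e^{2iN\kappa\zeta_1\sin(s/2)} .
\]
The function $\mu_\kappa$ is real, and it is even in both $s$ and $\kappa$. The Fourier transform of the unit disc decays like $|\cdot|^{-3/2}$, so
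\begin{equation}\label{eq:mu}
\int_\T|\mu_\kappa(s)|\,\dee s\lesssim\frac1{N|\kappa|}\qquad(\kappa\ne0).
\end{equation}
Off $B$ we have $m_\kappa=\mu_\kappa(x_1-x_1')$, and $|m_\kappa|\le1$ everywhere. Thus $\|m_\kappa\|_{L^2}^2\lesssim r+1/N$ for $|\kappa|\ge1$.

The Fourier coefficients of $\mu_\kappa$ are $p_\kappa(j)=\EQ|\int e^{i\kappa\phi(s)-ijs}\,\dee s|^2$. They are nonnegative and sum to $1$. By \eqref{eq:mu}, $p_\kappa(j)\lesssim1/(N|\kappa|)$ when $\kappa\neq0$.

\textbf{Step 2}: Let $K_\sV$ and $K_\sH$ be the two-point operators of $\sV$ and $\sH$. Let $K^0_\sV$ and $K^0_\sH$ be the same operators with the profile $h+\eta$ replaced by $\phi$. We claim that
\begin{equation}\label{eq:expander}
\|K^0_\sV K^0_\sH-\Pi\|\lesssim N^{-1/2}.
\end{equation}
Because $\alpha$ is uniform, $K^0_\sV$ multiplies $e^{i(k\cdot x+l\cdot x')}$ by $\one_{\{k_2+l_2=0\}}\mu_{k_2}(x_1-x_1')$. The same formula holds for $K^0_\sH$ with the indices exchanged. Both operators are self-adjoint contractions that preserve $k+l$, and their product annihilates all modes with $k+l\ne0$. On the remaining modes $e_k=e^{ik\cdot(x-x')}$,
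\[
K^0_\sV e_k=\sum_jp_{k_2}(j)\,e_{k+(j,0)},\qquad K^0_\sH e_k=\sum_jp_{k_1}(j)\,e_{k+(0,j)} .
\]
Both operators fix $e_0$ and preserve the closed span of $\{e_k\}_{k\ne0}$. On this span write the identity as $Q_1+Q_2$, where $Q_1$ projects onto the modes with $|k_1|\le|k_2|$ and $Q_2$ onto those with $|k_2|<|k_1|$.

The matrix of $K^0_\sV Q_1$ is nonnegative, with column sums at most $1$. The row indexed by $k$ vanishes if $k_2=0$. Otherwise it has at most $2|k_2|+1$ nonzero entries, each $\lesssim1/(N|k_2|)$. The Schur test gives $\|K^0_\sV Q_1\|\lesssim N^{-1/2}$. In the same way $\|Q_2K^0_\sH\|=\|K^0_\sH Q_2\|\lesssim N^{-1/2}$. Inserting $Q_1+Q_2$ between the two factors proves \eqref{eq:expander}.

\textbf{Step 3}: Let $B'=\{\min(|x_2|,|x_2'|)<5r\}$. Since $h+\eta=\phi$ for $|y|\ge5r$, we have $\one_{B^c}K_\sV=\one_{B^c}K^0_\sV$ and $\one_{(B')^c}K_\sH=\one_{(B')^c}K^0_\sH$. Therefore
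\[
\one_{B^c}K_\sV K_\sH-\Pi=\one_{B^c}(K^0_\sV K^0_\sH-\Pi)+\one_{B^c}K^0_\sV\one_{B'}(K_\sH-K^0_\sH)-\one_B\Pi .
\]
The last operator has norm $\lesssim r^{1/2}$. Under $K^0_\sV$, the second coordinate of each particle becomes uniform. The Cauchy--Schwarz inequality then gives $|K^0_\sV(\one_{B'}F)|^2\lesssim r\,K^0_\sV(|F|^2)$, so the middle operator also has norm $\lesssim r^{1/2}$. Finally, $K=K_\sV K_\sH\mathcal L$, where $\mathcal LF(x,x')=F(\sL x,\sL x')$ is unitary and $\Pi\mathcal L=\Pi$. Together with \eqref{eq:expander}, this completes the proof.
\end{proof}

The last lemma describes the Brownian paths that trap particles. Let $\mathcal D_\nu\subseteq\T^2$ be the disc of radius $\nu$ centered at $(y_*,0)$, and let $\Phi^\nu_t$ be the flow of \eqref{eq:SDE} for the planar field $u_a$.

\begin{lemma}\label{lem:trap}
There are $C,c,\nu_0>0$, depending on $A$ and $r$, with the following property. For every $\nu\in(0,\nu_0]$ and integer $n\ge0$ there is an event $\Omega_{\nu,n}$, determined by $(W^1,W^2)$, with
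\begin{equation}\label{eq:trapprob}
\P(\Omega_{\nu,n})\ge c\,e^{-Cn/|\log\nu|}.
\end{equation}
On this event, for all $a\in\mathcal A$, $\xi\in[1,2]$, and $x\in\mathcal D_\nu$:
\begin{enumerate}
\item[(i)] the point $\Phi^\nu_n(x)$ lies within distance $2\nu^{1/4}$ of one of the coordinate axes;
\item[(ii)] the third component of $u_{a,\xi}$ vanishes at $(t,\Phi^\nu_t(x))$ for all $t\in[0,n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_\nu$ be the integer with $1\le\sqrt\nu A^{t_\nu}<A$. Define a linear field $\bar u$ on $\R^2$, periodic in time with period $t_\nu$, by
\[
\bar u(t,x)=\beta(t-\tfrac14)(0,x_1)-\beta(t-\tfrac12)(x_2,0)+\sigma'(t)(\log A)(x_1,-x_2),\qquad0\le t<t_\nu,
\]
where $\sigma(t)=\sum_{j\ge0}\int_0^t\beta(s-j-\frac34)\,\dee s$. Thus $\sigma$ is nondecreasing and equals $j$ on $[j,j+\frac34]$. Call a point \emph{safe at time $t$} if, on the disc of radius $r/10$ around it and for all $a$ and $\xi$, we have $u_{a,\xi}(t,\cdot)=(\bar u(t,\cdot),0)$. Let $Y$ solve
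\[
\dee Y_t=\bar u(t,Y_t)\,\dee t+\sqrt{2\nu}\,\dee(W^1_t,W^2_t),
\]
and let $\mathcal R=\{|x_1-y_*|\le r/10,\ |x_2|\le5\sqrt\nu\}$.

\textbf{Step 1}: We claim that for small $\nu$ and every $Y_0\in\mathcal R$, the following hold with probability at least some $c_0=c_0(A,r)>0$:
\begin{equation}\label{eq:cycle}
\begin{gathered}
Y_t\text{ is safe at time $t$ for all }t\in[0,t_\nu],\qquad Y_{t_\nu}\in\mathcal R,\\
\min(|Y^1_j|,|Y^2_j|)\le\nu^{1/4}\text{ for }j=0,\dots,t_\nu .
\end{gathered}
\end{equation}

First restrict to the event that $|(W^1_t,W^2_t)|\le1$ for $t\le3/4$, whose probability is a positive absolute constant. On it, $Y^1_t=Y^1_0+O(\sqrt\nu)$ for $t\le1/2$, and $Y^2_t=Y^1_0+O(\sqrt\nu)$ for $1/2\le t\le3/4$. In each of these periods, the active shear depends only on the coordinate just estimated. On $J_1$ we have $\eta=0$ and $h(y)=y$. Since $r/10+r/10<r/4$, the point $Y_t$ is safe for $t\le3/4$. Moreover,
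\[
Y_{3/4}=(0,Y_0^1)+O(\sqrt\nu).
\]

Now condition on the path up to time $3/4$. For $3/4\le t\le t_\nu$,
\[
Y^1_t=A^{\sigma(t)-t_\nu}\big(A^{t_\nu}Y^1_{3/4}+M_t\big),\qquad Y^2_t=A^{-\sigma(t)}Y^2_{3/4}+O_t,
\]
where the two processes
\[
M_t=\sqrt{2\nu}\int_{3/4}^tA^{t_\nu-\sigma(s)}\,\dee W^1_s,\qquad O_t=\sqrt{2\nu}\int_{3/4}^tA^{\sigma(s)-\sigma(t)}\,\dee W^2_s
\]
are independent of each other and of the past.

We have $|A^{t_\nu}Y^1_{3/4}|\lesssim A$, and $M_1$ is a centered Gaussian with variance in $[A^{-2}/2,A^2/2]$. The process $(M_t-M_1)_{t\ge1}$ is an independent time-changed Brownian motion with total variance at most $2\nu A^{2t_\nu}\sum_{j\ge1}A^{-2j}\le4$. Consequently, the event
\begin{equation}\label{eq:eventM}
|A^{t_\nu}Y^1_{3/4}+M_1-y_*|\le\frac r{20},\qquad\sup_{1\le t\le t_\nu}|M_t-M_1|\le\frac r{20},\qquad\sup_{3/4\le t\le1}|M_t|\le\nu^{-1/4}
\end{equation}
has probability bounded below in terms of $A$ and $r$. Indeed, this is true of the first two conditions together, and the third fails with probability $o(1)$ as $\nu\to0$.

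At integer times, $\E O_j^2\le2\nu\sum_{i\ge0}A^{-2i}\le4\nu$. Chebyshev's inequality gives $\P(|O_{t_\nu}|>4\sqrt\nu)\le1/4$. Doob's inequality for the martingale $A^{\sigma(t)}O_t$, applied on each unit interval, gives $\P(\sup_t|O_t|>\nu^{1/4}/2)\le16A^2t_\nu\sqrt\nu=o(1)$. So with probability at least $1/2$,
\begin{equation}\label{eq:eventO}
|O_{t_\nu}|\le4\sqrt\nu,\qquad\sup_{3/4\le t\le t_\nu}|O_t|\le\tfrac12\nu^{1/4}.
\end{equation}

Assume \eqref{eq:eventM} and \eqref{eq:eventO}. Then $|Y^1_{t_\nu}-y_*|\le r/10$ and $|Y^2_{t_\nu}|\le4rA^{-t_\nu}+4\sqrt\nu\le5\sqrt\nu$, so $Y_{t_\nu}\in\mathcal R$. For $1\le t\le t_\nu$ we have
\[
|Y^1_t|\le4rA^{\sigma(t)-t_\nu},\qquad|Y^2_t|\le4rA^{-\sigma(t)}+\tfrac12\nu^{1/4}.
\]
The smaller of these two bounds is at most $4rA^{-t_\nu/2}+\frac12\nu^{1/4}\le\nu^{1/4}$. On $[j,j+\frac34]$ with $1\le j<t_\nu$, both coordinates are at most $r/4+\nu^{1/4}$ in absolute value. There $Y_t$ is safe, because all three shear profiles vanish on $J_0$. On the remaining intervals $[j+\frac34,j+1]$, both coordinates are at most $1/2$ in absolute value; for $j=0$ this uses the third condition in \eqref{eq:eventM}. There $Y_t$ is safe, because $v(x)=(x_1,-x_2)$ on $[-1,1]^2$. This proves \eqref{eq:cycle}.

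\textbf{Step 2}: Take $Y_0=(y_*,0)$, and let $\Omega_{\nu,n}$ be the event that the analogue of \eqref{eq:cycle} holds in each of the first $1+\lfloor n/t_\nu\rfloor$ periods. By the Markov property, $\P(\Omega_{\nu,n})\ge c_0^{1+n/t_\nu}$. This gives \eqref{eq:trapprob}, since $t_\nu\ge|\log\nu|/(2\log A)$.

It remains to see that the whole disc follows $Y$. Let $\Psi_t$ be the linear flow of $\bar u$. Then
\[
\Psi_{t_\nu}x=\big(-A^{t_\nu}x_2,\ A^{-t_\nu}(x_1+x_2)\big).
\]
In the variables $q=(x_1,A^{t_\nu}x_2)$, this is the map $q\mapsto(-q_2,\,q_1+A^{-t_\nu}q_2)$. It preserves the form $q_1^2+A^{-t_\nu}q_1q_2+q_2^2$, which is comparable to $|q|^2$. Within one period, $|\Psi_tx|\lesssim|q|$. Hence $|\Psi_tx|\lesssim A^{t_\nu}|x|$ for all $t\ge0$.

For $x\in\mathcal D_\nu$ and small $\nu$, it follows that $|\Psi_t(x-Y_0)|\le\nu^{1/4}<r/10$ for all $t$. On $\Omega_{\nu,n}$ the point $Y_t$ is safe up to time $n$, so $Y_t+\Psi_t(x-Y_0)$ solves \eqref{eq:SDE} with $u=u_a$ on $[0,n]$. By pathwise uniqueness it equals $\Phi^\nu_t(x)$. Both (i) and (ii) now follow from \eqref{eq:cycle}.
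\end{proof}

\section{Mixing and trapping: Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

We prove the inviscid estimates directly for $u_{a,\xi}$ on $\T^3$, since Theorem~\ref{thm:main2} needs them in that form. The estimates for $u_a$ follow by restricting to functions independent of $x_3$. For $k,l\in\Z^3\setminus\{0\}$, let
\[
c_n(k,l)=\int_{\T^3}e^{ik\cdot\Phi^0_n(x)}e^{-il\cdot x}\,\dee x,
\]
where $\Phi^0$ is the flow of $u_{a,\xi}$. The main step combines Lemmas~\ref{lem:lyap} and~\ref{lem:gap}.

\begin{lemma}\label{lem:corr}
The parameters $N,A,r$ can be chosen so that $\EQ|c_n(k,l)|^2\le3e^{-80n}$ for all $n\ge1$, $\xi\in[1,2]$, and $k,l\in\Z^3\setminus\{0\}$.
\end{lemma}

\begin{proof}
Choose $\varepsilon,\theta\in(0,1)$ with $2\varepsilon^{1/2}\le e^{-80}$ and $8\theta^{1/4}\le e^{-80}$. Take $N$ and $A$ large, and then $r$ small, so that Lemma~\ref{lem:lyap} holds and the left side in Lemma~\ref{lem:gap} is at most $\varepsilon$.

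The coefficient $c_n(k,l)$ vanishes unless $k_3=l_3$, so assume this. Write $\kappa=\xi k_3$, $\bar k=(k_1,k_2)$, and $\bar l=(l_1,l_2)$. During step $j$, the coordinate $x_3$ increases by $\xi\eta_j^0(x_1)$, where $x_1$ is evaluated at time $j$. Expanding the square and using the independence of the profiles gives
\[
\EQ|c_n(k,l)|^2=\big\langle(m_\kappa K)^ne_{\bar k},e_{\bar l}\big\rangle,\qquad e_{\bar k}(x,x')=e^{i\bar k\cdot(x-x')} .
\]
If $k_3=0$, then $m_\kappa=1$ and $\Pi e_{\bar k}=0$, so we may replace $K$ by $K-\Pi$. In all cases, therefore,
\begin{equation}\label{eq:words}
\EQ|c_n(k,l)|^2=\big\langle(R_1+R_2)^ne_{\bar k},e_{\bar l}\big\rangle,
\end{equation}
where
\[
R_1=m_\kappa\one_BK,\qquad R_2=\begin{cases}\one_{B^c}K-\Pi,&k_3=0,\\ m_\kappa\one_{B^c}K,&k_3\ne0 .\end{cases}
\]
On $L^2$ we have $\|R_1\|\le1$. Lemma~\ref{lem:gap} gives $\|R_2\|\le\varepsilon$; when $k_3\ne0$, we write $R_2=m_\kappa(\one_{B^c}K-\Pi)+m_\kappa\Pi$ and use $\|m_\kappa\Pi\|=\|m_\kappa\|_{L^2}$.

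We also need pointwise bounds. Let $\widetilde U=1+U/(2\theta)$. By Lemma~\ref{lem:lyap},
\[
P\widetilde U\le\tfrac12(3+U)\le2\widetilde U,\qquad\int\widetilde U\,\dee x\le2 .
\]
If $|x_1|<5r$, then $U(x)\ge1/2$, and so $P\widetilde U(x)\le4U(x)\le8\theta\widetilde U(x)$. Define $\mathcal U(x,x')=\widetilde U(x)^{1/2}\widetilde U(x')^{1/2}\ge1$. The Cauchy--Schwarz inequality gives
\[
K\mathcal U\le2\,\mathcal U,\qquad\one_BK\mathcal U\le4\theta^{1/2}\,\mathcal U,\qquad\Pi\,\mathcal U\le2 .
\]
Since $|R_1F|\le\one_BK|F|$ and $|R_2F|\le(K+\Pi)|F|$, we conclude that
\begin{equation}\label{eq:pointwise}
|F|\le\mathcal U\quad\Longrightarrow\quad|R_1F|\le4\theta^{1/2}\,\mathcal U\quad\text{and}\quad|R_2F|\le4\,\mathcal U .
\end{equation}

Expand \eqref{eq:words} into $2^n$ words in $R_1$ and $R_2$. A word with at least $n/2$ factors $R_2$ contributes at most $\varepsilon^{n/2}$, by the $L^2$ bounds. Any other word has at least $n/2$ factors $R_1$. By \eqref{eq:pointwise}, it contributes at most $4^n\theta^{n/4}\,\Pi\,\mathcal U$. The total is at most $(2\varepsilon^{1/2})^n+2(8\theta^{1/4})^n\le3e^{-80n}$.
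\end{proof}

From now on $N,A,r$ are fixed as in Lemma~\ref{lem:corr}, and the constants $C,c$ may depend on them.

\begin{lemma}\label{lem:mixing}
The fields $u_{a,\xi}$ satisfy part (a) of Theorem~\ref{thm:main}, with $D$, $a_*$, and $C$ independent of $\xi\in[1,2]$.
\end{lemma}

\begin{proof}
For integers $0\le m\le n$, let $D_{m,n}(a)=\sup_{\xi\in[1,2]}\|S^0_{m,n}\|_{\mix}\le1$. This is a supremum of continuous functions of $a_m,\dots,a_{n-1}$, so it is lower semicontinuous. Its law depends only on $n-m$. Transport over a time interval of length at most one is bounded on $H^1$ and $H^{-1}$, uniformly in $a$ and $\xi$. It therefore suffices to consider integer times.

\textbf{Step 1}: Since $0\le\eta\le3N$, we have $|\partial_\xi c_n(k,l)|\le3Nn|k|$. Hence
\[
\sup_\xi|c_n(k,l)|^2\le\int_1^2\big(|c_n(k,l)|^2+6Nn|k|\,|c_n(k,l)|\big)\,\dee\xi,
\]
and Lemma~\ref{lem:corr} gives $\EQ\sup_\xi|c_n(k,l)|^2\le Cn|k|e^{-40n}$. We split both the datum and the test function at a frequency $\rho\ge1$. Since $S^0_{0,n}$ is an isometry of $L^2$ that preserves the mean,
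\[
\|S^0_{0,n}\|_{\mix}\le\frac2\rho+\Big(\sum_{0<|k|,|l|\le\rho}|c_n(k,l)|^2\Big)^{1/2}.
\]
The choice $\rho=e^{4n}$ yields
\begin{equation}\label{eq:second}
\EQ D_{0,n}^2\le8\rho^{-2}+Cn\rho^7e^{-40n}\le Ce^{-8n}.
\end{equation}
Summing over $n$ shows that $\sup_ne^nD_{0,n}\in L^2(\Q)$. This proves the first assertion in (a).

\textbf{Step 2}: We use the Lov\'asz local lemma in the following form \cite[Lemma 5.1.1]{AS}. Let $\{E_i\}$ be finitely many events, where $E_i$ is independent of the family $\{E_j:j\ne i,\ j\notin\Gamma(i)\}$. Suppose that there are numbers $s_i\in[0,1)$ with $\Q(E_i)\le s_i\prod_{j\in\Gamma(i)}(1-s_j)$. Then with positive probability none of the events occurs.

Let $n_0$ be large. For $n-m\ge n_0$, set
\[
E_{m,n}=\{D_{m,n}>e^{-(n-m)}\},\qquad s_{m,n}=e^{-(n-m)} .
\]
Let $\Gamma(m,n)$ consist of the other pairs whose intervals $[m',n')$ meet $[m,n)$. If $n-m=j$, then at most $j+j'$ of these intervals have length $j'$. So for $n_0$ large,
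\[
\prod_{(m',n')\in\Gamma(m,n)}(1-s_{m',n'})\ge\exp\Big(-2\sum_{j'\ge n_0}(j+j')e^{-j'}\Big)\ge e^{-j}.
\]
On the other hand, \eqref{eq:second} gives $\Q(E_{m,n})\le Ce^{-6j}\le e^{-2j}$. The local lemma thus applies to every finite subfamily.

The sets $E_{m,n}^c$ are closed and $\mathcal A$ is compact, so some $a_*$ belongs to all of them. For this parameter, $D_{m,n}\le e^{n_0}e^{-(n-m)}$ for all $n\ge m\ge0$. This proves \eqref{eq:homog}.
\end{proof}

The first theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is contained in Lemma~\ref{lem:mixing}. For the lower bounds, choose a smooth $f\ge0$ on $\T^2$, supported in $\mathcal D_\nu$, with
\[
\int f\,\dee x=1,\qquad\|f\|_{H^1}\le C\nu^{-2}.
\]
Choose also a smooth $g:\T^2\to[0,1]$ that equals $1$ within distance $2\nu^{1/4}$ of the axes, with
\[
\int g\,\dee x\le C\nu^{1/4},\qquad\|g\|_{H^1}\le C\nu^{-1/4}.
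\]
The function $f-1$ has mean zero. Since $f$ and $g$ are nonnegative, Lemma~\ref{lem:trap}(i) gives, for every $a$ and every Brownian path,
\begin{equation}\label{eq:pathwise}
\int\mathcal T^\nu_n(f-1)\,g\,\dee x=\int f\,(g\circ\Phi^\nu_n)\,\dee x-\int g\,\dee x\ge\one_{\Omega_{\nu,n}}-C\nu^{1/4}.
\end{equation}
For small $\nu$, this implies $\|\mathcal T^\nu_n\|_{\mix}\ge c\nu^{9/4}\ge\nu^3$ on $\Omega_{\nu,n}$. Part (c) follows from \eqref{eq:trapprob}.

If $n\le c_1|\log\nu|^2$ with $c_1$ and $\nu$ small, then \eqref{eq:trapprob} gives $\P(\Omega_{\nu,n})\ge\nu^{1/8}$. Taking expectations in \eqref{eq:pathwise}, we obtain
\[
\|S^\nu_{0,n}\|_{\mix}\ge c\nu^{9/4}\big(\nu^{1/8}-C\nu^{1/4}\big)\ge\nu^3 .
\]
This is \eqref{eq:lower}. The last claim in (b) follows on taking $\nu=\exp(-\sqrt{n/c_1})$.
\end{proof}

\section{Subharmonicity: Proof of Theorem~\ref{thm:main2}}\label{sec:proof2}

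The argument above stops at times of order $|\log\nu|^2$, because the trapped mass then falls below the error term in \eqref{eq:pathwise}. To reach all times, we must show that the other paths cannot cancel the contribution of the trapped ones.

Fix $a\in\mathcal A$ and $\nu\in(0,\nu_0]$. Write the third component of $u_{a,\xi}$ as $\xi b(t,x_1,x_2)$. By \eqref{eq:u}, the function $b$ is bounded and nonnegative. With $\Phi^\nu_t$ the planar stochastic flow, define the random phase and its oscillatory integral by
\[
\varphi_n(x)=\int_0^nb(t,\Phi^\nu_t(x))\,\dee t\ge0,\qquad F_n(\xi)=\E\int_{\T^2}e^{i\xi\varphi_n(x)}\,\dee x .
\]
The phase depends on neither $\xi$ nor $W^3$.

\begin{lemma}\label{lem:herman}
For $\nu$ sufficiently small, independently of $a$, and every $n\ge1$,
\[
\int_1^2-\log|F_n(\xi)|\,\dee\xi\le C|\log\nu|+\frac{Cn}{|\log\nu|}.
\]
\end{lemma}

We first deduce the theorem from this lemma.

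\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The mixing statement is Lemma~\ref{lem:mixing}. Between times $0$ and $n$, the third coordinate of a stochastic trajectory increases by $\xi\varphi_n+\sqrt{2\nu}W^3_n$. We apply \eqref{eq:rep} with $f=\cos x_3$ and $g=e^{ix_3}$, and integrate in $x_3$ and $W^3$. This gives
\[
\int_{\T^3}f^\nu(n,x)\,e^{ix_3}\,\dee x=\tfrac12e^{-\nu n}F_n(\xi).
\]
Hence $\|f^\nu(n)\|_{H^{-1}}\ge ce^{-\nu n}|F_n(\xi)|$, and so
\[
\lambda_a(\nu,\xi)\le\nu+\liminf_{n\to\infty}\Big(-\frac1n\log|F_n(\xi)|\Big).
\]
The functions $-\log|F_n|$ are nonnegative on $\R$. Fatou's lemma and Lemma~\ref{lem:herman} therefore give \eqref{eq:average}. A second application of Fatou's lemma, along $\nu=1/j$, gives
\[
\int_1^2\liminf_{j\to\infty}\big((\log j)\,\lambda_a(1/j,\xi)\big)\,\dee\xi\le C .
\]
The integrand is thus finite for almost every $\xi$. Taking $a=a_*$ proves \eqref{eq:rate}.
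\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:herman}]
Since $\varphi_n$ is bounded and nonnegative, $F_n$ extends to an entire function with $|F_n|\le1$ on the closed upper half-plane. At $\xi=i$ the integrand is positive. By Lemma~\ref{lem:trap}(ii), $\varphi_n(x)=0$ for $x\in\mathcal D_\nu$ on the event $\Omega_{\nu,n}$. Thus, for small $\nu$,
\begin{equation}\label{eq:Fi}
F_n(i)=\E\int_{\T^2}e^{-\varphi_n(x)}\,\dee x\ge|\mathcal D_\nu|\,\P(\Omega_{\nu,n})\ge\nu^3e^{-Cn/|\log\nu|}.
\end{equation}
Every bounded holomorphic function $F\not\equiv0$ on the upper half-plane satisfies
\[
\log|F(i)|\le\frac1\pi\int_\R\frac{\log|F(\xi)|}{1+\xi^2}\,\dee\xi ;
\]
see \cite[Chapter II, Section 4]{Ga}. For $F=F_n$ the integrand is nonpositive, so restricting the integral to $[1,2]$ only increases it. Since $1+\xi^2\le5$ on this interval,
\[
\int_1^2-\log|F_n(\xi)|\,\dee\xi\le-5\pi\log F_n(i).
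\]
Inserting \eqref{eq:Fi} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} A. Agresti, W. Cooperman, and P. Flynn. Stability of negative-regularity mixing and applications to stochastic fluids. arXiv:2611.03519, 2026.

\bibitem{AB} D. Albritton and R. Beekie. Sharp uniform-in-diffusivity mixing rates for passive scalars in parallel shear flows. Preprint, 2025.

\bibitem{AS} N. Alon and J. H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{BY} V. Baladi and L.-S. Young. On the spectra of randomly perturbed expanding maps. \emph{Comm. Math. Phys.}, 156, 1993.

\bibitem{BBPS} J. Bedrossian, A. Blumenthal, and S. Punshon-Smith. Almost-sure enhanced dissipation and uniform-in-diffusivity exponential mixing for advection-diffusion by stochastic Navier--Stokes. \emph{Probab. Theory Related Fields}, 179, 2021.

\bibitem{BK} M. Blank and G. Keller. Stochastic stability versus localization in one-dimensional chaotic dynamical systems. \emph{Nonlinearity}, 10, 1997.

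\bibitem{BCZG} A. Blumenthal, M. Coti Zelati, and R. S. Gvalani. Exponential mixing for random dynamical systems and an example of Pierrehumbert. \emph{Ann. Probab.}, 51, 2023.

\bibitem{CIRS} W. Cooperman, G. Iyer, K. Rowan, and S. Son. Exponentially mixing flows with slow enhanced dissipation. arXiv:2507.21305, 2025.

\bibitem{CIS} W. Cooperman, G. Iyer, and S. Son. A Harris theorem for enhanced dissipation, and an example of Pierrehumbert. \emph{Nonlinearity}, 38, 2025. arXiv:2403.19858.

\bibitem{CZDE} M. Coti Zelati, M. G. Delgadino, and T. M. Elgindi. On the relation between enhanced dissipation timescales and mixing rates. \emph{Comm. Pure Appl. Math.}, 73, 2020.

\bibitem{DKK} D. Dolgopyat, V. Kaloshin, and L. Koralov. Sample path properties of the stochastic flows. \emph{Ann. Probab.}, 32, 2004.

\bibitem{FI} Y. Feng and G. Iyer. Dissipation enhancement by mixing. \emph{Nonlinearity}, 32, 2019.

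\bibitem{GG} O. Gabber and Z. Galil. Explicit constructions of linear-sized superconcentrators. \emph{J. Comput. System Sci.}, 22, 1981.

\bibitem{Ga} J. B. Garnett. \emph{Bounded Analytic Functions}. Springer, revised first edition, 2007.

\bibitem{GS} N. K. Gavrilov and L. P. Shilnikov. On three-dimensional dynamical systems close to systems with a structurally unstable homoclinic curve, I. \emph{Math. USSR-Sb.}, 17, 1972.

\bibitem{He} M. R. Herman. Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2. \emph{Comment. Math. Helv.}, 58, 1983.

\bibitem{LL} K. L. Liss and K. Luan. Uniform-in-diffusivity mixing by shear flows: stochastic and dynamical perspectives. arXiv:2603.09238, 2026.

\bibitem{Pi} R. T. Pierrehumbert. Tracer microstructure in the large-eddy dominated regime. \emph{Chaos Solitons Fractals}, 4, 1994.

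\end{thebibliography}

\end{document}
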